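\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathsf{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On very badly approximable complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all complex numbers $z$ for which $|z-\frac pq|<\frac1{2|q|^2}$ has only finitely many solutions in Gaussian rationals, answering a question of Cao, Erazo and Moreira. Apart from A.~L.~Schmidt's quadratic numbers, whose approximation constant is below $2$, they all have real or imaginary part in $\frac12+\Z$. On these lines an explicit homeomorphism matches them with the real numbers for which $|x-\frac pq|<\frac1{3q^2}$ has finitely many solutions. It follows that the inequality has infinitely many solutions for every algebraic $z$ of degree at least $3$ over $\Q(i)$. We also classify the complex binary quadratic forms of Markov value at most $2$.
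\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Khinchin's problem asks whether a real algebraic number of degree at least $3$ can be badly approximable. It is open. Cao, Erazo and Moreira \cite{CEM} recently described the irrationals $x$ for which
\begin{equation}\label{eq:real}
\left|x-\frac pq\right|<\frac1{3q^2}
\end{equation}
has finitely many rational solutions. Using a theorem of Bugeaud \cite{Bu}, they deduced that such an $x$ is quadratic or transcendental. Their paper ends by asking what can be said about the $z\in\C$ for which
\begin{equation}\label{eq:complex}
\left|z-\frac pq\right|<\frac1{2|q|^2}
\end{equation}
has finitely many solutions $p/q\in\Q(i)$, where $p,q\in\Z[i]$ are coprime. In this setting Khinchin's problem has a positive answer: there are badly approximable algebraic numbers of arbitrarily large degree \cite{BG,He}.

For $z\in\C\setminus\Q(i)$ define the \emph{Lagrange value}
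\[
k_\C(z)=\limsup_{p/q\to z}\frac1{|q|\,|qz-p|}.
\]
Ford \cite{Fo} proved that $k_\C(z)\ge\sqrt3$. A.~L.~Schmidt \cite{Sc} found all $z$ with $k_\C(z)<2$. They are quadratic over $\Q(i)$, and their Lagrange values accumulate only at $2$. If $k_\C(z)<2$ then \eqref{eq:complex} has finitely many solutions, and if $k_\C(z)>2$ it has infinitely many. So the question concerns the value $2$ itself.

In Section~\ref{ss:Phi} we construct an increasing homeomorphism $\Phi$ of $\R$ with $\Phi(\Q)=\Q$ and $\Phi(x+3)=\Phi(x)+4$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $z\in\C\setminus\Q(i)$. Inequality \eqref{eq:complex} has finitely many solutions if and only if at least one of the following holds:
\begin{enumerate}
\item $k_\C(z)<2$, that is, $z$ is one of Schmidt's quadratic numbers;
\item $z=i^j\,\dfrac{\Phi(x)+i}2+m$, where $j\in\Z$, $m\in\Z[i]$, and $x$ is a real irrational for which \eqref{eq:real} has finitely many solutions.
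\end{enumerate}
In the second case \eqref{eq:real} and \eqref{eq:complex} have the same number of solutions.
\end{theorem}

The numbers $x$ in (2) are listed in \cite[Theorem 1.1]{CEM}, so the description is complete. It has a consequence with no real counterpart.

\begin{corollary}\label{cor:grid}
If $z\notin\Q(i)$ is not one of Schmidt's numbers, and neither $\Re z$ nor $\Im z$ lies in $\frac12+\Z$, then \eqref{eq:complex} has infinitely many solutions.
\end{corollary}

\begin{remark}
The non-quadratic real numbers with finitely many solutions are dense in $\R$, and the numbers with $k_\C(z)=2$ are dense in $\C$. In contrast, the numbers with $k_\C(z)=2$ and finitely many solutions lie on a square grid. For example, $(1+\sqrt2+i)/2$ and $(1+i)/\sqrt2$ both have Lagrange value $2$. The first has finitely many solutions and the second has infinitely many.
\end{remark}

\begin{theorem}\label{thm:trans}
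If $z\notin\Q(i)$ and \eqref{eq:complex} has finitely many solutions, then $z$ is quadratic over $\Q(i)$ or transcendental. Hence \eqref{eq:complex} has infinitely many solutions for every algebraic $z$ of degree at least $3$ over $\Q(i)$.
\end{theorem}

We do not settle \cite[Question 1.1]{CEM}, which asks whether a real algebraic number can have Lagrange value $3$. Its analogue for $k_\C(z)=2$ in degree at least $3$ also remains open.

\subsection{Forms of Markov value at most $2$}

The \emph{Markov value} of a complex binary quadratic form $Q$ with nonzero discriminant is
\[
m_\C(Q)=\frac{|\operatorname{disc}Q|^{1/2}}{\inf\{|Q(p,q)|:(p,q)\in\Z[i]^2\setminus\{0\}\}}.
\]
For a real indefinite form, $m(Q)$ is defined in the same way with $\Z^2$. We consider complex forms up to scalars and $GL_2(\Z[i])$. Put
\[
Q_0(X,Y)=(2-i)X^2-3iXY-3Y^2 .
\]

\begin{theorem}\label{thm:forms}
We have $m_\C(Q)\le2$ if and only if $Q$ is equivalent to $Q_0$, to $\overline{Q_0}$, or to a form with roots $(\Phi(x_1)+i)/2$ and $(\Phi(x_2)+i)/2$, where $x_1,x_2$ are the roots of a real form of Markov value at most $3$. Moreover $m_\C(Q_0)=(3\sqrt{41}/5)^{1/2}<2$.
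\end{theorem}

The classification below $2$ is due to Schmidt \cite{Sc}. The new part is the value $2$, for which we know of no earlier classification. Abe and Aitchison \cite{AA} showed that Schmidt's values, with one exception, come from simple closed geodesics on a punctured torus. The fact behind $\Phi$, that Markov's theorem depends only on the topology of the punctured torus, goes back to Haas \cite{Ha} and Series \cite{Se}. The main work here is to show that at the value $2$ a geodesic cannot leave a certain hyperbolic plane, and that it cannot even approach this plane from outside. For this we use Ford's spheres \cite{Fo}, in the form of Perron's ovals \cite{Pe}, and Schmidt's subdivision of a half-plane into seven regions.

Section~\ref{s:prel} collects the tools and sets up a coding of geodesics. Theorems~\ref{thm:main} and~\ref{thm:trans} are proved in Section~\ref{s:main}, and Theorem~\ref{thm:forms} in Section~\ref{s:forms}. Section~\ref{s:rem} contains final remarks. All numerical inequalities can be checked by hand.

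\section{Preliminaries}\label{s:prel}

\subsection{Two classical theorems}

We use the following part of the main theorem of \cite[Chapter 5]{Sc}.

\begin{theorem}[A.~L.~Schmidt]\label{thm:Schmidt}
Every $z$ with $k_\C(z)<2$ is quadratic over $\Q(i)$. One of the values taken by $k_\C$ is $(3\sqrt{41}/5)^{1/2}$.
\end{theorem}

We also use the Subspace Theorem \cite{WS}. If $L_1,L_2,L_3$ are linearly independent linear forms in three variables with real algebraic coefficients and $\varepsilon>0$, then the nonzero $A\in\Z^3$ with $|L_1(A)L_2(A)L_3(A)|\le\|A\|^{-\varepsilon}$ lie in finitely many rational planes.

\subsection{Ford balls}

The group $\Gamma=PGL_2(\Z[i])$ acts on the upper half-space. The \emph{ball at} $p/q$ is the open Euclidean ball of diameter $|q|^{-2}$ that touches $\C$ at $p/q$. Its \emph{weight} is $|q|^2$. The ball at $\infty$ is the set of points of height greater than $1$. The group $\Gamma$ permutes the balls transitively, and their complement is compact modulo $\Gamma$.

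A fraction solves \eqref{eq:complex} exactly when the geodesic from $\infty$ to $z$ meets its ball. A geodesic is \emph{free} if it meets no ball. We have $m_\C(Q)\le 2$ exactly when the geodesic joining the roots of $Q$ is free. The function $k_\C$ is $\Gamma$-invariant, and it equals $m_\C(Q)$ at a root of an irreducible form $Q$ over $\Z[i]$.

From now on we use the coordinate
\[
\xi=2z-i .
\]
The points of $2\Z+(2\Z+1)i$ have weight $1$, those of $(2\Z+1)+2\Z i$ have weight $2$, and $\pm(1+i)$ have weight $4$. Consider a geodesic from $a$ to $b$ and put $d=b-a$. It misses the ball at $\infty$, respectively the ball of weight $w$ at $c$, if and only if
\begin{equation}\label{eq:miss}
|d|\le4,\qquad\text{respectively}\qquad w\,|a-c|\,|b-c|\ge|d| .
\end{equation}
In particular it meets the ball at $c$ if
\begin{equation}\label{eq:crude}
w\,|b-c|\,(|d|+|b-c|)<|d| .
\end{equation}
Complex conjugation of $\xi$ permutes the balls. The group $\Gamma$ contains $\xi+2$, $-\xi$, $1/\xi$ and
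\[
\sigma(\xi)=\frac{1-\xi}{1+\xi},\qquad f(\xi)=2+\sigma(\xi),\qquad \rho(\xi)=i+\frac4{\xi+i}.
\]
Put $\mu=2-\sqrt3$, $\omega=e^{2\pi i/3}$ and $U(\xi)=(\xi-\sqrt3)/(\xi+\sqrt3)$. Then
\begin{equation}\label{eq:U}
U\circ f=-\mu U,\qquad U\circ\rho=\omega U .
\end{equation}

Let $\Pi$ be the hyperbolic plane over the real $\xi$-axis. The ball at $p/q$ now has radius $|q|^{-2}$ and touches $\C$ at
\begin{equation}\label{eq:centre}
\xi=\frac{2\Re(p\bar q)+i\nu}{|q|^2},\qquad \nu=2\Im(p\bar q)-|q|^2\in\Z .
\end{equation}
So a ball is based on the boundary of $\Pi$ (if $\nu=0$), or is tangent to $\Pi$ (if $\nu=\pm1$), or has closure disjoint from $\Pi$.

A point is \emph{generic} if it lies on no $\Gamma$-image of the circle $\{\Re\xi=0\}\cup\{\infty\}$. By Hurwitz's theorem and $\sqrt5>2$, every point with $k_\C\le2$ is generic. In particular both ends of a free geodesic are generic.

\subsection{The homeomorphism $\Phi$}\label{ss:Phi}

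Let $G_1\subset PSL_2(\Z)$ be generated by
\[
-\frac1x,\qquad \frac{x-1}{2x-1},\qquad \frac{x-2}{x-1}.
\]
These are half-turns about points on the three sides of the ideal triangle $(\infty,0,1)$, and their product is $x-3$. Let $G_2\subset\Gamma$ be generated by
\[
-\frac{\xi+3}{\xi+1},\qquad -\frac1\xi,\qquad \frac{\xi-3}{\xi-1}.
\]
These act on $\Pi$ as half-turns about points on the sides of $(\infty,-1,1)$, and their product is $\xi-4$. By Poincar\'e's theorem each group is a free product of three groups of order $2$, has the given triangle as a fundamental domain, and has one cusp. Both groups are commensurable with $PSL_2(\Z)$; for $G_2$, note that the stabilizer of $\Pi$ in $\Gamma$ also contains the level $2$ congruence subgroup. So in both cases the orbit of $\infty$ is $\Q\cup\{\infty\}$.

Matching the generators matches the two tessellations and preserves the cyclic order of their vertices. This extends to a homeomorphism $\Phi$ of $\R\cup\{\infty\}$ that conjugates $G_1$ to $G_2$ and sends $\infty,0,1$ to $\infty,-1,1$. It satisfies $\Phi(x+3)=\Phi(x)+4$.

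\subsection{Balanced sequences}

We consider words over $\{B,M\}$, and $w^T$ is the reversal of $w$. A word is \emph{balanced} if the numbers of $M$'s in two factors of equal length differ by at most $1$. A lemma of Gurwood, reproduced as \cite[Lemma 2.6]{CEM}, implies that a right infinite word is balanced if it has no factor
\begin{equation}\label{eq:bad}
Bw^TB\,MwM\qquad\text{or}\qquad Mw^TM\,BwB .
\end{equation}
A balanced word that is not eventually periodic is \emph{Sturmian}: it codes an irrational rotation \cite[Chapter 2]{Lo}.

\begin{lemma}\label{lem:pal}
Let $x_1x_2\dots$ be Sturmian. There are a constant $c$ and infinitely many $\tau$ such that $x_\tau=M$ and $x_{\tau-j}=x_{\tau+j}$ for $1\le j\le\frac23\tau-c$.
\end{lemma}

\begin{proof}
After deleting a prefix, there are an irrational $\theta\in(0,1)$ and a real $\varphi$ such that $x_j=M$ exactly when $\|j\theta+\varphi\|<\theta/2$, and no $j\theta+\varphi$ with $j\ge1$ is congruent to $0$ or $\pm\theta/2$ modulo $1$.

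Suppose $\tau\theta+\varphi\equiv\delta$ with $|\delta|$ small, so that $x_\tau=M$. If $x_{\tau-j}\ne x_{\tau+j}$ with $1\le j<\tau$, then one of $\pm\theta/2$ lies strictly between $j\theta-\delta$ and $j\theta+\delta$ modulo $1$. Hence
\begin{equation}\label{eq:obst}
|q\theta-p|<2|\delta|\quad\text{for some }(q,p)\equiv(1,0)\pmod 2\text{ with }0<q\le2j+1 .
\end{equation}

Let $p_n/q_n$ be the convergents of $\theta$, and put $c_n=(q_n,p_n)$ and $\theta_n=|q_n\theta-p_n|$. If $c_{n-1}\equiv(1,0)$ for infinitely many $n$, take such an $n$ and put $k=0$. Otherwise take any large $n$ and put $k=1$. In that case $c_{n-1}+c_n\equiv(1,0)$, so $c_{n+1}\neq c_{n-1}+c_n$ and $\theta_{n-1}>2\theta_n$. In both cases $c_{n-1}+kc_n\equiv(1,0)$ and $\varepsilon:=\theta_{n-1}-k\theta_n>\theta_n$.

By the three distance theorem, $N=q_{n-1}+(k+1)q_n$ consecutive points of an orbit cut the circle into arcs of lengths $\theta_n$ and $\varepsilon$. So some $\tau\in[1,N]$ has $2|\delta|\le\varepsilon$.

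A vector in \eqref{eq:obst} is $\alpha c_{n-1}+\beta c_n$ with $\alpha$ odd, $\beta\equiv k\pmod 2$ and $|\alpha\theta_{n-1}-\beta\theta_n|<\varepsilon$. This forces $\alpha\ge1$ and $\beta\ge k+2$. Thus $2j+1\ge q_{n-1}+(k+2)q_n\ge\frac43\tau$. Finally $\tau\to\infty$ with $n$, because $\delta\to0$ and $\delta\ne0$.
\end{proof}

\subsection{Two forbidden configurations}

Write $\D(r,r')$ for the open disc whose diameter is the real interval $(r,r')$. Each generic point of the right half-plane lies in one of the seven regions
\begin{gather*}
O=\D(1,3)=\{|U|<\mu\},\\
F=\{\Re\xi>0,\ |\xi|<1\},\qquad E_\pm=\{\Re\xi>0,\ \pm\Im\xi>1\},\\
\Delta_0=\{\Re\xi>2,\ |\Im\xi|<1,\ |\xi-2|>1\},\qquad\Delta_\pm=\rho^{\pm1}(\Delta_0).
\end{gather*}
The map $\rho$ preserves $O$, permutes $F,E_+,E_-$ cyclically, and permutes $\Delta_0,\Delta_+,\Delta_-$ cyclically. We write the ends of a geodesic as $(a,b)=(-s,t)$. Then $\rho$ acts by $(s,t)\mapsto(\rho^{-1}s,\rho t)$.

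\begin{lemma}\label{lem:A}
If $t\in\Delta_0$ and $s\in O\cup\Delta_0\cup\Delta_\pm$, the geodesic is not free. If $s\in O$, it meets one of the balls at $\infty$, $2\pm i$, $3$.
\end{lemma}

\begin{proof}
We may assume $|d|\le4$. Put $x=\Re t-2>0$. If $s\in O$ then $\Re d>3+x$, so $x<1$. Otherwise the symmetry $\xi\mapsto2-\xi$, with reversal of the geodesic, exchanges $s$ and $t-2$, so we may assume $x\le\Re s$. In all cases
\[
x\le1,\qquad \Re d\ge2+2x,\qquad|\Im d|<2 .
\]
Conjugating if necessary, write $X=b-(2+i)=x-iy$ with $0<y<1-\sqrt{1-x^2}$. Put $N=2\Re(X\bar d)-|X|^2$, so that $|a-(2+i)|^2=|d|^2-N$.

If $x\le\sqrt3/2$, then $y\le x/\sqrt3$, $|X|\le1$ and $N>4x-4x/\sqrt3-4x^2/3>0$. So the geodesic meets the ball at $2+i$.

Let $x>\sqrt3/2$. Then $\Re d>3.73$ and $|\Im d|<1.45$. If $y\ge0.58$, then $|b-3|<0.441$, and \eqref{eq:crude} applies to the ball at $3$. If $y<0.58$, then $|X|^2<x^2+0.337$ and $N>3x^2+4x-2.02>0$. Hence
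\[
\frac{|X|^2(|d|^2-N)}{|d|^2}<\frac{(x^2+0.337)(18.02-4x-3x^2)}{16}<1,
\]
since the middle term increases on $[\sqrt3/2,1]$. Again the geodesic meets the ball at $2+i$.
\end{proof}

\begin{lemma}\label{lem:B}
If $s,t\in E_+$, the geodesic meets one of the balls at $\infty$, $\pm i$, $\pm3i$, $\pm(1+i)$, $\pm(2+i)$.
\end{lemma}

\begin{proof}
Suppose it meets none of them. Write $b=i+X$ and $a=-i-Y$, where $X=x+iy$ and $Y=x'+iy'$ lie in the open first quadrant. The symmetry $\xi\mapsto-\xi$ exchanges $X$ and $Y$, so assume $x\le x'$. Put $W=Y+2i$, so that $d=X+W$. Let $\delta<\pi/2$ be the angle between $X$ and $W$.

The ball at $i$ gives $|1/X+1/W|\le1$. This inequality persists if we lengthen $X$ or $W$, or increase $\delta$ up to $\pi/2$. Lengthening $W$ until $|X+W|=4$ makes $|W|\ge4/|X|$. Hence $16\ge|X|^2+16/|X|^2+8\cos\delta$, and the same holds for the original $W$. Equivalently,
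\begin{equation}\label{eq:angle}
\left|\frac{|X|}2-\frac2{|X|}\right|\le2\sin\frac\delta2,\qquad
\left|\frac{|W|}2-\frac2{|W|}\right|\le2\sin\frac\delta2 .
\end{equation}

\emph{Case 1: $\arg X\ge\arg W$.} Write $\arg W=\frac\pi2-\beta$ and $\arg X=\frac\pi2-\gamma$, so that $\delta=\beta-\gamma$. Since $|W|\ge2/\cos\beta$, \eqref{eq:angle} gives
\[
\beta^2\le\sin\beta\tan\beta\le2\sin\frac{\beta-\gamma}2 .
\]
It follows that $\gamma\le\beta-\beta^2\le\frac14$. It also follows that $\tan\beta\cos(\beta/2)\le1$, so $\beta<0.85$. By \eqref{eq:angle} and $y<2$, the number $r=|X|/2$ lies in $[0.669,1.033]$. Therefore $|X-2i|^2\le4\big((1-r)^2+r/16\big)<0.78^2$. Also $|d|>2+y>3$. By \eqref{eq:crude} the geodesic meets the ball at $3i$.

\emph{Case 2: $\arg X<\arg W$ and $x<1.3$.} Rotate $W$ counterclockwise until $\Re W=x$. Then increase $\Im W$ until $|X+W|=4$. Now $X+W=2x+ih$, where $h=2\sqrt{4-x^2}>3.03$ and $h-y>2$. The inequality $|XW|\ge4$ reads
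\[
|y(h-y)-x^2|\ge2(2-x^2).
\]
Since $y(h-y)<h^2/4=4-x^2$, this forces $y(h-y)\le3x^2-4<1.07$. We get in turn $y<0.535$, $y<0.43$ and $h-y>2.6$. Thus
\[
x>2/\sqrt3,\qquad y<(3x^2-4)/2.6 .
\]
Return to the original $W$. If $x\le1.19$, then $|X-1|<0.213$, and \eqref{eq:crude} applies to the ball at $1+i$. If $1.19<x<1.3$, then $|X-2|^2<0.666$, by convexity of $(2-x)^2+((3x^2-4)/2.6)^2$.

Whenever $x\le2$, the inequality $2\Re d\,\Im d\le|d|^2$ gives
\begin{equation}\label{eq:two}
\frac{|a-(2+i)|^2}{|d|^2}\le1+\frac{|X-2|^2-2y\Im d}{|d|^2}+\frac{2-x}{\Im d}.
\end{equation}
Here $|d|^2>9.66$, so the right side is less than $1.475$. Since $0.666\cdot1.475<1$, the geodesic meets the ball at $2+i$.

\emph{Case 3: $x,x'\ge1.3$.} We drop the assumption $x\le x'$ and assume $y\le y'$ instead. Then $|d|^2>10.76$, $2+2y\le\Im d<3.04$ and $x<2.17$. In particular $y<0.52$. If $x\ge2$, then $|X-2|<0.55$, and \eqref{eq:crude} applies to the ball at $2+i$. If $x<2$, then \eqref{eq:two} gives
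\[
\frac{|X-2|^2\,|a-(2+i)|^2}{|d|^2}\le(0.49+y^2)\left(1.046+\frac{0.35}{1+y}\right)<1 .
\]
The last step uses $(0.49+y^2)/(1+y)<0.501$ on $[0,0.52]$. So the geodesic meets the ball at $2+i$.
\end{proof}

\subsection{Gates and itineraries}

A \emph{frame} for a geodesic from $a$ to $b$ is an element $g\in\Gamma$. We call it
\begin{itemize}
\item a \emph{$T$-gate} if $(ga,gb)=(-s,t)$ with $s,t\in O$;
\item an \emph{$M$-gate} if $(ga,gb)=(-1/n',n)$ with $n',n\in F$.
\end{itemize}
A gate is \emph{clean} if the condition on $a$ also holds for the base point of every ball that the geodesic meets. Gates of a free geodesic are clean.

A \emph{turn} of a $T$-gate is a power of $(s,t)\mapsto(\rho^{-1}s,\rho t)$. A turn of an $M$-gate is a power of $(n',n)\mapsto(\sigma n',\sigma n)$; note that $\sigma(F)=F$. There are four \emph{moves}, each induced by an element of $\Gamma$:
\[
\begin{aligned}
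TT&:\ (s,t)\mapsto(fs,\ f^{-1}t), &\quad TM&:\ (s,t)\mapsto\Big(\frac1{2+s},\ t-2\Big),\\
MT&:\ (n',n)\mapsto\Big(2+n',\ \frac1n-2\Big), &\quad MM&:\ (n',n)\mapsto\Big(\frac1{2+n'},\ \frac1n-2\Big).
\end{aligned}
\]
An \emph{itinerary} is an infinite sequence of clean gates, each obtained from the previous one by a turn followed by a move. Thus each gate has an \emph{incoming} and an \emph{outgoing} frame, which differ by a turn. Reversing the geodesic exchanges the two coordinates and reverses the moves.

\begin{proposition}\label{prop:itin}
If $b$ is generic, every clean gate begins an itinerary.
\end{proposition}

\begin{proof}
Each move sends the region allowed for $a$ into the next such region, so cleanness is preserved. The balls named in Lemma~\ref{lem:A} are not based in $-O$. Those named in Lemma~\ref{lem:B} are not based in $-E_+$. So the geodesic misses them in every application below.

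Start from a $T$-gate. Then $fs\in O$ and $\Re f^{-1}t>0$. By Lemma~\ref{lem:A} and its images under $\rho^{\pm1}$, the point $f^{-1}t$ lies in $O$, $F$ or $E_\pm$. In the first case we use $TT$. Otherwise, since $f$ commutes with $\rho$, a turn makes $f^{-1}t\in F$. Then $t\in2+\sigma(F)=2+F$, and we use $TM$.

Start from an $M$-gate. The map $1/\xi$ takes the ends to $(-n',1/n)$. If $1/n\in E_-$, then $\rho$ takes this configuration to that of Lemma~\ref{lem:B}. The case $1/n\in E_+$ is its conjugate. So $|\Im(1/n)|<1$, and this also holds after a turn. A turn replaces $\eta=1/n-1$ by $2/\eta$, so we may assume $|\eta|\ge\sqrt2$. As $\Re\eta>-1$ and $|\Im\eta|<1$, we get $\Re\eta>1$. Thus $t=1/n-2$ has $\Re t>0$ and $|\Im t|<1$, while $s=2+n'\in O$. By Lemma~\ref{lem:A}, $t$ lies in $O$ or in $F$. We use $MT$ or $MM$ accordingly.
\end{proof}

\begin{lemma}\label{lem:entry}
Every free geodesic has a gate. If $z\notin\Q(i)$ and \eqref{eq:complex} has finitely many solutions, the geodesic from $\infty$ to $z$ has a clean gate.
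\end{lemma}

\begin{proof}
The $\Gamma$-images of the ideal triangle $(\infty,i,-i)$ are the faces of a tessellation by ideal octahedra \cite{Hat}. A free geodesic has generic ends, so it crosses a face. In a suitable frame it crosses $(\infty,i,-i)$, with $\Re s,\Re t>0$.

Suppose $t\in F\cup E_\pm$. Applying a power of $\rho$, assume $t\in F$. Then $|s|>1$, since otherwise the geodesic would pass below the triangle. So we have an $M$-gate. If $s\in F\cup E_\pm$, we get in the same way $s\in F$ and $|t|>1$, and $1/\xi$ gives an $M$-gate. In the remaining case, Lemma~\ref{lem:A} and its images under $\rho^{\pm1}$ and reversal give $s,t\in O$.

Now let $\gamma$ be the geodesic from $\infty$ to $z$. It eventually stays outside the balls. So there are $\tau_k\to\infty$ and $g_k\in\Gamma$ such that $g_k\gamma(\tau_k)$ is bounded and $g_k\gamma$ converges to a free geodesic $\gamma_\infty$. For each boundary point $c\ne z$, the points $g_kc$ converge to the initial point of $\gamma_\infty$. Let $g$ be a gate of $\gamma_\infty$. Gates are defined by open conditions, and $\gamma$ meets finitely many balls. Hence $gg_k$ is a clean gate of $\gamma$ for large $k$.
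\end{proof}

Put
\[
D_1=\D(\tfrac15,\tfrac13),\quad D_2=\D(\tfrac38,\tfrac5{11}),\quad D_3=\D(\tfrac12,\tfrac23),\quad \mathcal N=D_1\cup D_2\cup D_3 .
\]
We have $1/(2+O)=D_1$, $\sigma D_1=D_3$ and $\sigma D_2=D_2$. The set $1/(2+F)$ is $\sigma$-invariant and lies in $\D(\frac15,\frac23)$, and $1/(2+\D(\frac15,\frac23))=D_2$. So at an $M$-gate, in the outgoing frame, $n\in D_1$ if the next gate is a $T$-gate, and $n\in D_2$ if it is an $M$-gate. The symmetric statement holds for $n'$ once two gates have been passed. We always discard the first two gates. Then $n,n'\in\mathcal N$ in both frames of every $M$-gate.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:trans}}\label{s:main}

\subsection{The construction}

Attach to $p/q\in\Q$ the open disc of radius $1/(3q^2)$ that touches $\R$ at $p/q$, and to $\infty$ the region of height greater than $3/2$. These \emph{horodiscs} are permuted by $PSL_2(\Z)$.

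\begin{lemma}\label{lem:transfer}
The geodesic from $x_1$ to $x_2$ in the upper half-plane meets the horodisc at $r$ if and only if the geodesic from $\Phi(x_1)$ to $\Phi(x_2)$ in $\Pi$ meets the ball at $\Phi(r)$. The latter geodesic meets no balls other than these.
\end{lemma}

\begin{proof}
By equivariance we may take $r=\infty$. The two conditions are then $|x_1-x_2|>3$ and $|\Phi(x_1)-\Phi(x_2)|>4$. They are equivalent because $\Phi$ is increasing and $\Phi(x+3)=\Phi(x)+4$. The last claim follows from \eqref{eq:centre}.
\end{proof}

Take $x_1=\infty$ and $x_2=x$. The solutions of \eqref{eq:real} then correspond bijectively to those of \eqref{eq:complex} for $z=(\Phi(x)+i)/2$. The maps $z\mapsto i^jz+m$ preserve the number of solutions. This proves the ``if'' part and the last sentence of Theorem~\ref{thm:main}.

\subsection{Reduction to the plane $\Pi$}\label{ss:plane}

Fix an itinerary that begins with an $M$-gate. A \emph{block} is a maximal run of $T$-gates. Consider a block of length $k$. Let $(s_1,t_1)$ be the incoming frame of its first gate and $(s_k,t_k)$ the outgoing frame of its last gate. Then $s_1,t_k\in2+\mathcal N$, and by \eqref{eq:U}
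\[
U(s_k)=\kappa\,U(s_1),\qquad U(t_1)=\kappa\,U(t_k),\qquad \kappa=(-\mu)^{k-1}\omega^j
\]
for some $j$. We call $\kappa$ the \emph{multiplier}. For an infinite block $U(t_1)=0$, and we put $\kappa=0$.

The set $U(2+\mathcal N)$ is a union of three discs. Their diameters lie in $[0.119,0.148]$, $[0.156,0.173]$ and $[0.1814,0.2125]$. So each $V\in U(2+\mathcal N)$ satisfies
\begin{equation}\label{eq:V}
0.119\le|V|\le0.213,\qquad|\arg V|<6.3^\circ,\qquad|\Im V|<0.0156 .
\end{equation}

The ball at $\infty$ gives, for a $T$-gate just before an $M$-gate and for a $T$-gate just after one respectively,
\begin{equation}\label{eq:I}
\Re(s+n)\le2,\qquad\Re(t+n')\le2 .
\end{equation}
Here the frames are those joined by the move. A \emph{junction} is a single $M$-gate between two blocks. It is \emph{straight} if its turn is trivial and \emph{twisted} otherwise. At a junction, $s$ will denote the last $s$ of the left block and $t$ the first $t$ of the right block. In the incoming frame $n'=1/(2+s)$, while $n$ equals $1/(2+t)$ in the straight case and $\sigma(1/(2+t))$ in the twisted case.

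At a twisted junction \eqref{eq:I} gives $\Re s,\Re t<3/2$. Since $f(O)=\D(\frac32,2)$, both blocks then have length $1$.

\begin{lemma}\label{lem:switch}
Let $\kappa$ and $\kappa'$ be the left and right multipliers at a straight junction, and suppose $\arg\kappa=\pm120^\circ$. Then none of the following holds:
\begin{enumerate}
\item $|\kappa'|=|\kappa|$ and $\arg\kappa'=\pm120^\circ$, with either sign;
\item $|\kappa'|\le\mu|\kappa|$;
\item $\kappa'$ is real and $|\kappa'|\le\min(\mu,|\kappa|/\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\mu U(s)=u_1+iu_2$ and $v=\mu U(t)=v_1+iv_2$. The balls at $\pm i$ give
\[
|(2+s)(2+t)+1|\le|2+s\pm i|\,|2+t\pm i| .
\]
Substitute $2+s=(\mu^{-1}-u)/(1-u/\mu)$, and likewise for $t$. Using $1+\mu^2=4\mu$ we get $|1-\frac12(u+v)+uv|\le|1-\epsilon u|\,|1-\epsilon v|$ for both values $\epsilon=e^{\pm i\pi/3}$. Squaring and expanding gives
\begin{equation}\label{eq:P}
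\big|u_2(1-v_1+|v|^2)+v_2(1-u_1+|u|^2)\big|\le\frac{\sqrt3}4\big((u_1-v_1)^2+u_2^2+v_2^2+6u_2v_2\big).
\end{equation}
By \eqref{eq:V},
\[
|u|\le0.0571|\kappa|,\qquad\frac{|u_2|}{\mu|\kappa|}\in[0.0958,0.213],\qquad\frac{-u_1}{\mu|\kappa|}\in[0.047,0.127].
\]
In particular $|u_2|\ge0.0256|\kappa|$. Recall that $|\kappa|\le1$.

In case (1) the same bounds hold for $v$. If $u_2v_2>0$, the left side of \eqref{eq:P} exceeds $0.05|\kappa|$ and the right side is below $0.015|\kappa|$. If $u_2v_2<0$, the bracket on the right equals
\[
(u_1-v_1)^2+(|u_2|-|v_2|)^2-4|u_2v_2|\le\mu^2|\kappa|^2(0.08^2+0.118^2-4\cdot0.0958^2)<0 .
\]

In cases (2) and (3) we have $|v|\le\min(0.213|\kappa|,0.0153)$ and $|v_2|\le0.0156|\kappa|$. The left side of \eqref{eq:P} is at least
\[
(0.0256\cdot0.984-0.0156\cdot1.04)|\kappa|>0.0089|\kappa| .
\]
The right side is at most $\frac{\sqrt3}4(2|u|^2+2|v|^2+6|u||v_2|)<0.008|\kappa|$. So \eqref{eq:P} fails in every case.
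\end{proof}

\begin{lemma}\label{lem:one}
A block of length $1$ has multiplier $\omega^{\pm1}$. It is followed by a twisted junction and another block of length $1$ with the same multiplier. Consequently $b$ is $\Gamma$-equivalent to a root of $Q_0$ or $\overline{Q_0}$.
\end{lemma}

\begin{proof}
If the multiplier were $1$, we would have $\Re s>2$, against \eqref{eq:I}. Conjugating if necessary, let the multiplier be $\omega$. Then $s=\rho(2+l)$ with $l\in\mathcal N$. At the next gate, which is an $M$-gate, $n'=1/(2+s)$. The ball at $-i$ gives $|1/(n+i)+1/(2+s-i)|\le1$, that is,
\begin{equation}\label{eq:S}
\left|\frac1{n+i}+\frac12-A\right|\le1,\qquad A=\frac1{4+l+i}.
\end{equation}
For $m$ in $D_1,D_2,D_3$ respectively, the following quantities lie in discs with these centres and radii:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
\frac1{4+m+i}&\frac{64-15i}{288},\ \frac1{288}&\frac{777-176i}{3606},\ \frac7{3606}&\frac{55-12i}{264},\ \frac1{264}\\\hline
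\frac1{2+m-i}&\frac{34+15i}{92},\ \frac1{92}&\frac{425+176i}{1202},\ \frac7{1202}&\frac{31+12i}{92},\ \frac1{92}
\end{array}
\]

Suppose another $M$-gate follows. Then $n=1/(2+m)$ with $m\in\mathcal N$, because $\sigma(1/(2+m))=1/(2+\sigma m)$. The number inside the modulus in \eqref{eq:S} is $\frac12-i-A+1/(2+m-i)$. By the table, the functional $5\Re-6\Im$ takes on it a value greater than $8.5-1.451+0.784>\sqrt{61}$. This contradicts \eqref{eq:S}.

So a junction follows. By parts (1) and (2) of Lemma~\ref{lem:switch} it is not straight. Hence it is twisted, $n=(t+1)/(t+3)$, and the next block has length $1$. Suppose its multiplier is $\omega^{-1}$, so that $t=\rho^{-1}(2+m)$ with $m\in\mathcal N$. Then the number in \eqref{eq:S} is $1-i-A+i/(4+m-i)$. By the table and its conjugate, $\Re-\Im$ takes on it a value greater than $2-0.28-0.28>\sqrt2$. This again contradicts \eqref{eq:S}.

The pattern therefore repeats forever. Consecutive values of $t$ are related by
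\[
t=\rho\left(2+\frac{t'+1}{t'+3}\right)=\frac{(3+3i)t'+9+7i}{(3+i)t'+7+3i}.
\]
This map sends $O$ into a compact subset of $O$, so $t$ is its attracting fixed point. The fixed points solve $(3+i)t^2+4t-(9+7i)=0$. With $t=2z-i$ this is $Q_0(z,1)=0$.
\end{proof}

\begin{proposition}\label{prop:plane}
If no block has length $1$, then every finite block has even length and a negative real multiplier. The turns at $T$-gates can then be omitted, and $b$ is real in every frame.
\end{proposition}

\begin{proof}
All junctions are straight, and all multipliers have modulus at most $\mu$. Put $h(u)=u/(1-u)$. Then $s=\sqrt3+2\sqrt3\,h(U(s))$ and $1/(2+t)=\mu-2\sqrt3\,h(\mu^2U(t))$. So at a junction \eqref{eq:I} becomes
\begin{equation}\label{eq:h}
\Re h(\kappa V)\le\Re h(\mu^2\kappa'V'),
\end{equation}
where $V$ and $V'$ satisfy \eqref{eq:V}. For $0<|\lambda|\le\mu$, \eqref{eq:V} gives
\begin{equation}\label{eq:hbound}
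0.112\le|h(\lambda V)/\lambda|\le0.226,\qquad|\arg(h(\lambda V)/\lambda)|<10^\circ .
\end{equation}
The argument of a nonzero multiplier is a multiple of $60^\circ$. If $\Re s>13/8$ at the end of a block, then a junction follows, since $n\in D_2$ would violate \eqref{eq:I}.

Suppose a block has $\Re\kappa>0$. Then $\Re s>\sqrt3$, so a junction follows. The left side of \eqref{eq:h} exceeds $0.038|\kappa|$. The right side is at most $0.017|\kappa'|$, and it is positive only if $\Re\kappa'>0$. So the next block is shorter and has $\Re\kappa'>0$. This cannot go on forever. Hence no block has $\Re\kappa>0$.

Each finite block therefore has either even length and $\kappa<0$, or odd length and $\arg\kappa=\pm120^\circ$. Suppose the second kind occurs, and choose such a block with $|\kappa|$ maximal. We have $|\kappa|\le\mu^2$, so $\Re s>1.67$ by \eqref{eq:hbound}, and a junction follows.

If the next block is infinite or of the second kind, then (1) or (2) of Lemma~\ref{lem:switch} holds. If it is of the first kind, then both sides of \eqref{eq:h} are negative, and \eqref{eq:hbound} gives $0.11\mu^2|\kappa'|\le0.146|\kappa|$. Since $|\kappa'/\kappa|$ is an odd power of $\mu$, we get $|\kappa'|\le|\kappa|/\mu$. So (3) holds. Both alternatives contradict Lemma~\ref{lem:switch}.

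Turns commute with $TT$, and their product along a finite block is trivial. On an infinite block they fix $t=\sqrt3$. So they can be omitted. Each second coordinate is then the image of the next one under one of the real maps
\[
f(\xi),\qquad\frac1{2+\xi},\qquad\sigma\Big(\frac1{2+\xi}\Big),\qquad 2+\xi .
\]
The first three are uniform contractions on the relevant regions, and the last is never used twice in a row. Hence all second coordinates are real.
\end{proof}

\subsection{Characterization}

Let $z$ have finitely many solutions and $k_\C(z)=2$. Take an itinerary of the geodesic from $\infty$ to $z$, given by Lemma~\ref{lem:entry} and Proposition~\ref{prop:itin}. By Theorem~\ref{thm:forms}, whose proof does not use this subsection, the roots of $Q_0$ and $\overline{Q_0}$ have $k_\C<2$. So if there are infinitely many $M$-gates, Lemma~\ref{lem:one} shows that Proposition~\ref{prop:plane} applies. If there are finitely many, then eventually $t=\sqrt3$. In both cases, from some gate on, $b$ is real and all changes of frame are real.

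We will prove that $a$ is real too. This finishes the proof of Theorem~\ref{thm:main}. Indeed, $a$ then lies in $\Q\cup\{\infty\}$, and an element of $G_2$ moves it to $\infty$. The resulting frame fixes $\infty$, so it has the form $z\mapsto i^jz+m$, and it sends $z$ to the real $\xi$-axis. Lemma~\ref{lem:transfer} then gives (2).

We use two facts. First, if $n$ is real and the geodesic from $-1/n'$ to $n$ misses both balls at $\pm i$, then $|1+nn'|\le|n\pm i|\,|n'\pm i|$. Squaring gives
\begin{equation}\label{eq:pin}
|n-n'|^2\ge2|\Im n'| .
\end{equation}
Second, for a real M\"obius map $g$, a real $v$ and a non-real $u$,
\begin{equation}\label{eq:ratio}
\frac{|g(u)-g(v)|^2}{|\Im g(u)|}=|g'(v)|\,\frac{|u-v|^2}{|\Im u|}.
\end{equation}

\subsubsection{The periodic case}
Suppose that $b$ is fixed by a real hyperbolic element $g\in\Gamma$, which we take to attract towards $b$. Let $b'$ be its other fixed point. Since $k_\C(z)=2$, the axis of $g$ is free and touches the boundary of some ball.

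This ball is not based on the boundary of $\Pi$. Otherwise $G_2$ would move it to $\infty$, and two conjugate quadratic irrationals would differ by $4$. So the ball is tangent to $\Pi$ at a point of the axis, and so is its mirror image.

A real M\"obius change of coordinates turns these two balls into the balls at $\pm i$, with $(b',b)=(-1/n,n)$ and $n\ne0,\infty$. Write $g^{-k}a=-1/n'_k$. For large $k$ the geodesic from $g^{-k}a$ to $b$ misses both balls, because the original geodesic meets finitely many. The sequence $n'_k$ is an orbit of a real M\"obius map with attracting fixed point $n$. If $a$ were not real, \eqref{eq:ratio} would give $|n-n'_k|^2/|\Im n'_k|\to0$, contradicting \eqref{eq:pin}. So $a$ is real.

\subsubsection{The non-periodic case}
Suppose $b$ is fixed by no such element. Then both types of gate occur infinitely often. Put
\[
g_M(\xi)=\frac{1+\xi}{3+\xi}=\sigma\Big(\frac1{2+\xi}\Big)=\frac1{2+\sigma(\xi)},\qquad g_B(\xi)=-\frac1{4+\xi}.
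\]
The map $g_M$ commutes with $\sigma$. So we may write each passage between two $M$-gates as $(n',n)\mapsto(g_Mn',g_M^{-1}n)$, leaving one possible turn at the end of each run of $M$-gates. Call the run \emph{twisted} if this turn is nontrivial.

For a run of length $m$ between two blocks, the first $n$ and the last outgoing $n'$ lie in $g_M^{m-1}(D_3)$ if the run is twisted, and in $g_M^{m-1}(D_1)$ otherwise. The discs $g_M^j(D_3)$ are disjoint and move left towards $\sqrt2-1$. The discs $g_M^j(D_1)$ lie to the left of $\sqrt2-1$.

We claim that no such run is twisted. After a twisted run of length $m$, \eqref{eq:I} gives $t<3-\sqrt2<5/3$. Since $f^2(O)=\D(\frac53,\frac95)$, the next block has length $2$. So $t=f(2+n)=2-g_M(n)$, where $n$ belongs to the first gate of the next run. Now \eqref{eq:I} says $g_M(n)\ge\Re n'$. Hence the next run is twisted and has length at most $m-1$. This cannot go on forever, which proves the claim.

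Start at a block that follows such a run. Write $M$ for each $M$-gate and $B$ for each pair of consecutive $T$-gates. We obtain a word $x_1x_2\dots$, which is not eventually periodic, since the changes of frame are now determined by the word. The formulas for the moves give numbers $u_j$ and real numbers $v_j$ such that
\[
u_j=g_{x_j}(u_{j-1}),\qquad v_{j-1}=g_{x_j}(v_j),
\]
with the following properties.
\begin{itemize}
\item If $x_j=M$, its gate is $(n',n)=(g_Mu_{j-1},\,g_Mv_j)$.
\item If $x_j=B$, its gates are $(2+u_{j-1},\,2-g_Mv_j)$ and $(2-g_Mu_{j-1},\,2+v_j)$.
\end{itemize}
All $u_j$ and $v_j$ lie in $K=\D(-\frac13,\frac12)$. We must show that $u_0$ is real.

The maps $g_B$ and $g_M$ are increasing on $K\cap\R$. Their images $g_B(K)=\D(-\frac3{11},-\frac29)$ and $g_M(K)=\D(\frac14,\frac37)$ lie in $K$, the first to the left of the second. So the images of $K$ under words of equal length are ordered lexicographically, with $B<M$. If $x_j=B$, the ball at $\infty$ in its two gates gives
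\[
v_j\le\Re g_M(u_{j-1}),\qquad\Re u_{j-1}\le g_M(v_j).
\]
These inequalities exclude the two factors in \eqref{eq:bad}. Hence $x_1x_2\dots$ is Sturmian.

Take $\tau$ as in Lemma~\ref{lem:pal}, and put $r=\lfloor\frac23\tau-c\rfloor$ and $l=\tau-r-1$. We may assume $c\ge1$. Then $r=2l+O(1)$. Let $G=g_M\circ g_{x_{\tau+1}}\circ\dots\circ g_{x_{\tau+r}}$. The gate of $x_\tau$ is
\begin{equation}\label{eq:close}
n'=G(u_l),\qquad n=G(v_{\tau+r}).
\end{equation}
On $K$ we have $\frac8{49}\le|g_M'|\le\frac9{32}$ and $\frac4{81}\le|g_B'|\le\frac9{121}$. For each letter, the square of the upper bound is at most half the lower bound.

Let $P$ be the product of the lower bounds over $x_1,\dots,x_l$. Then $|\Im u_l|\ge P\,|\Im u_0|$. By balancedness, each letter occurs in $x_{\tau+1}\dots x_{\tau+r}$ twice as often as in $x_1\dots x_l$, up to $O(1)$. Hence $|G'|\ll2^{-l}P$ on $K$. If $u_0$ were not real, \eqref{eq:ratio} would give
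\[
\frac{|n-n'|^2}{|\Im n'|}\ll\frac{2^{-l}}{|\Im u_0|}\longrightarrow0 ,
\]
contradicting \eqref{eq:pin}. So $u_0$ is real, and Theorem~\ref{thm:main} is proved. Corollary~\ref{cor:grid} follows at once. \qed

\subsection{Transcendence}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Theorem~\ref{thm:Schmidt} we may assume $k_\C(z)=2$. In the periodic case $z$ is quadratic. In the non-periodic case we may assume $a=\infty$ and $b\in\R$. Suppose that $b$ is algebraic. We use the palindromes \eqref{eq:close} in the manner of Adamczewski and Bugeaud \cite{AB}.

Let $g\in\Gamma$ be the real map from the gate of $x_\tau$ back to the original frame. It sends $-1/n'$ to $\infty$ and $n$ to $b$. Hence $g(\xi)=b+\lambda(\xi-n)/(\xi+1/n')$ with $\lambda$ real, and
\[
\delta:=\frac{|\Re g(i)-b|}{|\Im g(i)|}=\frac{|n-n'|}{1+nn'}\le2^{-r}.
\]
The ball at $g(i)$ is tangent to $\Pi$. So \eqref{eq:centre} gives $g(i)=(A_2+i\nu)/A_1$ with $\nu=\pm1$, $A_1=|q|^2$ and $A_2\in\Z$. Moreover $A_2^2+(A_1+\nu)^2=4|p|^2A_1$, so $A_3=(A_2^2+1)/A_1$ is an integer. Now
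\[
|A_1b-A_2|=\delta,\qquad A_1b^2-2A_2b+A_3=\frac{1+\delta^2}{A_1}.
\]
Since $\delta\to0$ and $b$ is irrational, $A_1\to\infty$, and $(A_2/A_1,A_3/A_1)\to(b,b^2)$. The map $g$ is a product of $O(\tau)$ elements of a fixed finite subset of $\Gamma$. So $A=(A_1,A_2,A_3)$ has norm at most $C^\tau$ for a constant $C$. Therefore, for some $\varepsilon>0$ and all large $\tau$ in our sequence,
\[
|A_1|\,|A_1b-A_2|\,|A_1b^2-2A_2b+A_3|\le2\delta\le\|A\|^{-\varepsilon}.
\]
By the Subspace Theorem, infinitely many of these $A$ lie in one rational plane. Dividing by $A_1$ and passing to the limit gives a rational linear relation between $1,b,b^2$. So $b$, and hence $z$, is quadratic.
\end{proof}

\section{Proof of Theorem \ref{thm:forms}}\label{s:forms}

Let $\gamma$ be a free geodesic. It has a gate by Lemma~\ref{lem:entry}. Apply Proposition~\ref{prop:itin} to $\gamma$ and to its reverse. This gives a bi-infinite itinerary, and Section~\ref{ss:plane} applies in both directions from any $M$-gate.

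If there is no $M$-gate, then $s=t=\sqrt3$. If some block has length $1$, then Lemma~\ref{lem:one}, applied in both directions, shows that the whole itinerary is periodic. Then $\gamma$ is the axis of the map in that lemma, or of its conjugate, so it is equivalent to the geodesic of $Q_0$ or $\overline{Q_0}$. In the remaining case Proposition~\ref{prop:plane}, applied in both directions, shows that both ends of $\gamma$ are real at an $M$-gate.

Thus $\gamma$ is equivalent to the geodesic of $Q_0$ or $\overline{Q_0}$, or to a geodesic in $\Pi$. By Lemma~\ref{lem:transfer}, the geodesic from $\Phi(x_1)$ to $\Phi(x_2)$ is free exactly when the real form with roots $x_1,x_2$ has Markov value at most $3$.

It remains to find $m_\C(Q_0)$. By Theorem~\ref{thm:Schmidt}, some irreducible form $Q$ over $\Z[i]$ has $m_\C(Q)^2=3\sqrt{41}/5<4$. Suppose its geodesic were equivalent to one in $\Pi$. After a linear change of variables over $\Q(i)$, $Q$ would be proportional to a form with rational coefficients. The modulus of the discriminant and the squared moduli of the values of that form are rational, and the minimum is attained. So $m_\C(Q)^2$ would be rational, which it is not. Hence $Q$ is equivalent to $Q_0$ or $\overline{Q_0}$, and these two forms have the same Markov value. \qed

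\section{Other remarks}\label{s:rem}

Corollary~\ref{cor:grid} comes from the balls tangent to $\Pi$, which have no analogue in the real problem. They occur in mirror pairs, and the geodesic passes so close to their points of contact that it cannot be displaced from the plane. In particular, for algebraic numbers off the grid, Theorem~\ref{thm:trans} needs no Subspace Theorem. On the grid, the last step is related to Simon's theorem on simple geodesics in finite covers of the modular surface \cite{Si}.

Our arguments need the solutions of \eqref{eq:complex} to stop at some point. They do not apply when the solutions continue but their quality tends to $2$. As in the real case, that situation allows words of arbitrary subexponential complexity. Since badly approximable algebraic numbers of large degree exist over $\Q(i)$, the following is a natural next question.

\begin{question}
What is the infimum of $k_\C(z)$ over the algebraic numbers $z$ of degree at least $3$ over $\Q(i)$? Is it greater than $2$?
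\end{question}

\begin{thebibliography}{99}

\bibitem{AA} R.~Abe and I.~R.~Aitchison, \emph{Geometry and Markoff's spectrum for $\Q(i)$, I}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6065--6102.

\bibitem{AB} B.~Adamczewski and Y.~Bugeaud, \emph{Palindromic continued fractions}, Ann. Inst. Fourier \textbf{57} (2007), 1557--1574.

\bibitem{BG} W.~Bosma and D.~Gruenewald, \emph{Complex numbers with bounded partial quotients}, J. Aust. Math. Soc. \textbf{93} (2012), 9--20.

\bibitem{Bu} Y.~Bugeaud, \emph{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 1005--1022.

\bibitem{CEM} Z.~Cao, H.~Erazo and C.~G.~Moreira, \emph{On very badly approximable numbers}, arXiv preprint, February 2026.

\bibitem{Fo} L.~R.~Ford, \emph{On the closeness of approach of complex rational fractions to a complex irrational number}, Trans. Amer. Math. Soc. \textbf{27} (1925), 146--154.

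\bibitem{Ha} A.~Haas, \emph{Diophantine approximation on hyperbolic Riemann surfaces}, Acta Math. \textbf{156} (1986), 33--82.

\bibitem{Hat} A.~Hatcher, \emph{Hyperbolic structures of arithmetic type on some link complements}, J. London Math. Soc. (2) \textbf{27} (1983), 345--355.

\bibitem{He} D.~Hensley, \emph{Continued Fractions}, World Scientific, 2006.

\bibitem{Lo} M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Pe} O.~Perron, \emph{\"Uber die Approximation einer komplexen Zahl durch Zahlen des K\"orpers $K(i)$}, Math. Ann. \textbf{103} (1930), 533--544.

\bibitem{Sc} A.~L.~Schmidt, \emph{Diophantine approximation of complex numbers}, Acta Math. \textbf{134} (1975), 1--85.

\bibitem{WS} W.~M.~Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{Se} C.~Series, \emph{The geometry of Markoff numbers}, Math. Intelligencer \textbf{7} (1985), no.~3, 20--29.

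\bibitem{Si} C.-L.~Simon, \emph{Transcendence of simple geodesics on finite modular covers}, arXiv:2606.08842.

\end{thebibliography}

\end{document}
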